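\documentclass[preprint]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\cH{{\mathcal H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the bounds on the order of uniform hypergraphs with given domination number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n(k,\gamma)$ be the smallest order of a $k$-uniform hypergraph with no isolated vertex and domination number at least $\gamma$. Bujt\'as, Patk\'os, Tuza and Vizer proved that
$$k+k^{1-1/\gamma}\le n(k,\gamma)\le k+(4+o(1))k^{1-1/\gamma}$$
and stated an extension to $s$-domination and $s$-tuple domination. We give a one-page proof, which uses no matchings, finite geometries or primes, and which lowers the constant $4$ to $e+1$ for every $s$. For $s\ge2$ the stated lower bound is false in general, and our proof gives a corrected one of the same order of magnitude. A refinement determines the coefficient of the second term of $n(k,\gamma)$.
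\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the known relation between the order, the edge size and the domination number of a uniform hypergraph.

Domination is a classical topic in graph theory \cite{HHS}. Its study in hypergraphs began with \cite{A} and was continued, among others, in \cite{BHT,HL}. Large edges make a hypergraph easy to dominate, so one may ask how many vertices are needed, beyond those of a single edge, to force a large domination number. A special case of this question arose in the work of Gerbner et al.\ \cite{Getal} on combinatorial search, and the general problem was treated by Bujt\'as, Patk\'os, Tuza and Vizer \cite{BPTV}, whose notation we follow.

All hypergraphs below are $k$-uniform and have no isolated vertices. The \textit{neighborhood} $N_v$ of a vertex $v$ is the union of the edges containing $v$. A vertex set $D$ is \textit{$s$-dominating} \cite{FJ} if $|D\cap N_v|\ge s$ for each vertex $v\notin D$, and it is \textit{$s$-tuple dominating} \cite{HH} if this inequality holds for each vertex $v$. We write $\gamma(\cH,s)$ and $\gamma_\times(\cH,s)$ for the smallest sizes of such sets in $\cH$. We assume $k\ge s$, so that the whole vertex set is $s$-tuple dominating. Let $n(k,\gamma,s)$ and $n_\times(k,\gamma,s)$ be the smallest orders of hypergraphs with $\gamma(\cH,s)\ge\gamma$ and with $\gamma_\times(\cH,s)\ge\gamma$, respectively. Since $s$-tuple dominating sets are $s$-dominating, we have $n_\times(k,\gamma,s)\le n(k,\gamma,s)$. For $s=1$ both notions are ordinary domination, and the common value is denoted by $n(k,\gamma)$.

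Throughout, $\gamma>s\ge1$ are fixed integers, asymptotic notation refers to $k\to\infty$, and
$$d:=\gamma-s.$$
The main theorem of \cite{BPTV} (Theorem 1.1 of the arXiv text, to which all our comments refer) asserts that
\begin{equation}\label{eq:old}
k+k^{d/(d+1)}\le n_\times(k,\gamma,s)\le n(k,\gamma,s)\le k+(4+o(1))k^{d/(d+1)}.
\end{equation}
The lower bound is derived there from the structure of a maximum matching in the graph of non-adjacent pairs. The upper bound uses projective spaces for special values of $k$, and then arcs and the density of primes for the other values. We know of no other proof.

For $s\ge2$ the first inequality of \eqref{eq:old} needs a correction. The only $2$-tuple dominating set of the path on three vertices is its whole vertex set, so
$$n_\times(2,3,2)\le3<2+\sqrt2.$$
We shall see that for $d=2$ and $s\ge7$ the inequality fails for all large $k$ as well. The gap is in the reduction to $s=1$: the valid inequality $\gamma_\times(\cH,s)\ge\gamma(\cH,1)+s-1$ yields $n_\times(k,\gamma,s)\le n(k,\gamma-s+1)$, whereas the reverse inequality is the one used.

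Our main result is the following form of the theorem.

\begin{theorem}\label{thm:main}
Let $\gamma>s\ge1$, $k\ge s$ and $d=\gamma-s$. Then
$$n_\times(k,\gamma,s)\ge k+\binom{\gamma-1}{d}^{-1/(d+1)}k^{d/(d+1)}$$
and
$$n(k,\gamma,s)\le k+(e+1+o(1))k^{d/(d+1)}.$$
\end{theorem}

For $s=1$ the binomial coefficient equals $1$, and $e+1<4$. Thus Theorem~\ref{thm:main} contains all of \eqref{eq:old} for ordinary domination, the upper bound of \eqref{eq:old} for every $s$, and the order of magnitude of the second term for every $s$.

The idea of the lower bound is to look for a dominating set inside one edge $E$. Suppose that $s=1$ and that there are $k+x$ vertices. Each of the $k^d$ sequences of $d$ vertices of $E$ fails to dominate one of the $x$ vertices outside $E$. Each of these vertices has at most $x$ non-neighbors, so it accounts for at most $x^d$ sequences. Hence $k^d\le x^{d+1}$. For the upper bound we keep from \cite{BPTV} the device of giving each edge a private vertex, but we replace the projective space by the family of all $d$-subsets of a set. Blowing up the points of such a family is a standard operation on covering designs, see \cite{GKP}.

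It is asked in \cite{BPTV} what the coefficient of the second term is. With a little more work the same two arguments give the following bounds, where
$$c_d:=(d+1)\,d^{-d/(d+1)}.$$

\begin{theorem}\label{thm:const}
Let $\gamma>s\ge1$ and $d=\gamma-s$.

\textbf{(a)} We have
$$n_\times(k,\gamma,s)\ge k+\left(c_d\binom{\gamma-2}{d-1}^{-1/(d+1)}-o(1)\right)k^{d/(d+1)}.$$

\textbf{(b)} For every positive integer $L$ with $L(d-1)\le\gamma-2$ we have
$$n(k,\gamma,s)\le k+\left(c_d\,L^{-(d-1)/(d+1)}+o(1)\right)k^{d/(d+1)}.$$
\end{theorem}

The two coefficients agree if $s=1$ or $d=1$ (take $L=1$), and if $d=2$ (take $L=s$). Therefore
\begin{align*}
n(k,\gamma)&=k+\left(\gamma(\gamma-1)^{-1+1/\gamma}+o(1)\right)k^{1-1/\gamma},\\
n(k,s+1,s)&=k+(2+o(1))k^{1/2},\\
n(k,s+2,s)&=k+\left(\left(\tfrac{27}{4s}\right)^{1/3}+o(1)\right)k^{2/3},
\end{align*}
and the same formulas hold for $n_\times$. The last coefficient is below $1$ for $s\ge7$ and tends to $0$ as $s$ grows. So no positive absolute constant can serve as the coefficient in the lower bound of \eqref{eq:old}.

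Section~2 contains the complete proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:const} is proved in Section~3, and Section~4 lists what remains open. The separate results of \cite{BPTV} on distance domination are not considered here.

\section{Proof of Theorem \ref{thm:main}}

We begin with the lower bound. Let $\cH$ have $k+x$ vertices and satisfy $\gamma_\times(\cH,s)\ge\gamma$. We have to show that
\begin{equation}\label{eq:low}
k^d\le\binom{\gamma-1}{d}x^{d+1}.
\end{equation}
For each vertex $u$ fix an edge $H_u$ containing it; this edge misses exactly $x$ vertices. A set $D$ of $\gamma-1$ vertices is not $s$-tuple dominating, so it has a \textit{witness}, that is, a vertex $u$ with $|D\cap N_u|\le s-1$. At least $d$ elements of $D$ then lie outside $H_u$.

Assume $k\ge\gamma-1$. Fix an edge $E$ and form $D$ by drawing $\gamma-1$ vertices of $E$ at random, without replacement. No vertex of $E$ is a witness, since its neighborhood contains $D$. For each of the other $x$ vertices $u$, the probability that $d$ specified draws all miss $H_u$ is at most $(x/k)^d$. As some witness always exists, the union bound gives
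$$1\le x\binom{\gamma-1}{d}\left(\frac xk\right)^d,$$
which is \eqref{eq:low}.

If $k<\gamma-1$, take any set of $\gamma-1$ vertices (there is one, because the whole vertex set is $s$-tuple dominating). Its witness shows that $x\ge d$, so $\binom{\gamma-1}{d}x^{d+1}\ge\big(\frac{\gamma-1}{d}\big)^dd^d>k^d$.

\medskip

The upper bound rests on the following way of turning a covering into a hypergraph.

\begin{lemma}\label{lem:cover}
Let $k\ge\gamma$, let $A$ be a set of size $k+y$, and let $S_1,\dots,S_m$ be subsets of $A$ of size at most $y$, not necessarily distinct. Suppose that

\textbf{(i)} each $(\gamma-1)$-subset of $A$ has at least $d$ points in some $S_i$;

\textbf{(ii)} each $(\gamma-2)$-subset of $A$ has at least $d-1$ points in $S_i$ for at least $\gamma$ indices $i$.

\noindent Then $n(k,\gamma,s)\le k+y+m$.
\end{lemma}

\begin{proof}
Take new vertices $b_1,\dots,b_m$, and let the edge $H_i$ consist of $b_i$ and any $k-1$ points of $A\setminus S_i$. The vertex set is the union of these edges. It has at most $k+y+m$ elements, and $N_{b_i}=H_i$.

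Let $D$ be a set of at most $\gamma-1$ vertices. If $D\subseteq A$, then (i), applied to a superset of $D$, gives an $i$ with $|(D\cap A)\setminus S_i|\le\gamma-1-d=s-1$. Otherwise $|D\cap A|\le\gamma-2$, and (ii) gives $\gamma$ such indices in the same way; for one of them $b_i\notin D$. In both cases $b_i\notin D$ and $|D\cap N_{b_i}|\le s-1$, so $D$ is not $s$-dominating.
\end{proof}

Now let $k$ be large, and put
$$q:=\left\lceil\frac de\,k^{1/(d+1)}\right\rceil\ge\gamma,\qquad t:=\left\lceil\frac kq\right\rceil,\qquad y:=dt.$$
Since $k+y\le(q+d)t$, a set $A$ of size $k+y$ can be split into $q+d$ classes of size at most $t$. Let the $S_i$ be the $\binom{q+d}{d}$ unions of $d$ classes. Any $d$ points lie in one of them, and any $d-1$ points lie in at least $q+1$ of them, so (i) and (ii) hold. By the lemma and the inequality $\binom ad\le(ea/d)^d$,
\begin{align*}
n(k,\gamma,s)-k&\le dt+\binom{q+d}{d}\le ek^{d/(d+1)}+d+\left(k^{1/(d+1)}+2e\right)^d\\
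&=(e+1+o(1))k^{d/(d+1)}.
\end{align*}
This completes the proof of Theorem~\ref{thm:main}. \hfill$\qed$

\section{The coefficient of the second term}

In this section we prove Theorem~\ref{thm:const}. Families with property (i) are the subject of the lottery problem \cite{HOS,FSZ}. We borrow two standard ideas from that area: lower bounds come from Tur\'an numbers, and constructions come from splitting the ground set and covering each part separately.

\subsection{The lower bound}

We use a theorem of de Caen \cite{dC}: if $k\ge h\ge d\ge1$ and every $h$-subset of a $k$-set contains a member of a given family of $d$-sets, then the family has at least
$$\frac{k-h+1}{k-d+1}\binom kd\Big/\binom{h-1}{d-1}$$
members. For $h=d$, which will correspond to $s=1$, this statement is trivial.

Let $\cH$, $x$ and $E$ be as in Section~2, with $k$ large. Choose an edge $F$ for which $y:=|E\setminus F|$ is largest, and take $H_u=F$ for all the $y$ vertices $u\in F\setminus E$. Then there are at most $x-y+1$ different sets $E\setminus H_u$ with $u\notin E$, and each has at most $y$ elements. As in Section~2, every $(\gamma-1)$-subset of $E$ has at least $d$ points in one of them. Applying de Caen's theorem with $h=\gamma-1$ to the $d$-subsets of these sets, we obtain
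$$(x-y+1)y^d\ge d!\,(x-y+1)\binom yd\ge(1-o(1))\,k^d\Big/\binom{\gamma-2}{d-1}.$$
The inequality of arithmetic and geometric means, for $x-y+1$ and $d$ copies of $y/d$, bounds the left-hand side by
$$d^d\left(\frac{x+1}{d+1}\right)^{d+1}=\left(\frac{x+1}{c_d}\right)^{d+1}.$$
Part \textbf{(a)} follows.

\subsection{The upper bound}

We apply Lemma~\ref{lem:cover} to $L$ copies of the classical covering by affine hyperplanes (see \cite{GKP}). This is the affine counterpart of the geometry used in \cite{BPTV}.

Let $q$ be the least prime with $dL^2q^{d+1}\ge k$. By the prime number theorem, $k=(1+o(1))dL^2q^{d+1}$. Take $k$ so large that $k,q\ge\gamma$, and put
$$t:=\left\lceil\frac{k}{Lq^d-q^{d-1}}\right\rceil,\qquad y:=q^{d-1}t.$$
Then $k+y\le Lq^dt$. Hence a set $A$ of size $k+y$ can be mapped to the disjoint union of $L$ copies of $\mathbb F_q^d$ so that each point has at most $t$ preimages. Let the $S_i$ be the preimages of the affine hyperplanes of these copies. Each has at most $y$ elements, and their number is $m=L(q^d+\dots+q)$.

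Since $\gamma-1>L(d-1)$, among any $\gamma-1$ points of $A$ some $d$ are mapped to the same copy, and their images lie on a hyperplane. This is (i). Since $\gamma-2\ge L(d-1)$, among any $\gamma-2$ points some $d-1$ are mapped to the same copy. The hyperplanes through their images cover that copy, so there are at least $q\ge\gamma$ of them. This is (ii).

Finally, $y=(1+o(1))dLq^d$ and $m=(1+o(1))Lq^d$, so the lemma gives
$$n(k,\gamma,s)-k\le(1+o(1))(d+1)Lq^d=\left(c_d\,L^{-(d-1)/(d+1)}+o(1)\right)k^{d/(d+1)},$$
which is part \textbf{(b)}. \hfill$\qed$

\section{Final remarks and open problems}

Theorem~\ref{thm:const} decides in many cases whether the lower bound of \eqref{eq:old}, with its original coefficient $1$, holds for large $k$. Note that $c_d^{d+1}=(d+1)(1+1/d)^d$. By part \textbf{(a)}, the bound holds for all large $k$ if $\binom{\gamma-2}{d-1}<c_d^{d+1}$. This covers $s=2$ with any $\gamma$, the case $d=1$, and the case $d=2$ with $s\le6$. By part \textbf{(b)}, it fails for all large $k$ if $L^{d-1}>c_d^{d+1}$ for an admissible $L$. For each $d\ge2$ this happens once $s$ is large enough. Some pairs with $d\ge3$ and $s\ge3$ meet neither condition, and we leave them undecided.

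For $d\ge2$ and $L=\lfloor\frac{\gamma-2}{d-1}\rfloor$ we have $\binom{\gamma-2}{d-1}\le(2eL)^{d-1}$, so the two coefficients in Theorem~\ref{thm:const} differ by a factor of less than $2e$. The exact coefficient for $d\ge3$ and $s\ge2$ remains open, as does the question whether it is always the same for $n(k,\gamma,s)$ and $n_\times(k,\gamma,s)$.

\end{document}
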